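\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\CC}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nets of conics and interpolation]{Thom polynomials of nets of conics by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A net of conics defines a contact singularity of corank three. Domokos, Feh\'er and Rim\'anyi expressed its Thom polynomial through the equivariant class of the net, using a partial resolution and equivariant localization. We prove their formula by Lagrange interpolation: after a common factor is removed, both sides are at most cubic in each target Chern root, and row reduction shows that they agree at enough points. We also obtain their Thom polynomials of the singularities $KD$ and $KE$ by hand, from five test nets, without the classification of nets.
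\end{abstract}

\maketitle

\section{Introduction}

The simplest contact singularities of corank three come from nets of conics. Their Thom polynomials were found by Domokos, Feh\'er and Rim\'anyi \cite{DFR}, whose paper has two main results. The first is a formula for the Thom polynomial attached to an arbitrary proper net, in terms of the equivariant class of its orbit. The second is the explicit Schur expansion of the Thom polynomials of two equidimensional singularities, $KD$ and $KE$.

The formula is obtained there from the localization theorem of \cite{FR12}. That theorem rests on Damon's partial resolution, the equivariant Gysin map, and a version of the Atiyah--Bott formula for bundles over a singular base \cite{BS}. The explicit expansions use in addition Wall's classification of nets \cite{Wall}, the symmetries of the orbits, and a computer solution of the resulting restriction equations.

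The purpose of this note is to prove both results without these tools. The formula comes down to the fact that a cubic polynomial with four roots is zero. For $KD$ and $KE$ we solve two small linear systems, in three and in five unknowns. The statements are those of \cite{DFR}; our contribution is the proofs.

\section{Structure of the paper}

In Section \ref{sec:nets} we recall three basic properties of equivariant classes and compute the classes of the nets $D$ and $E$. In Section \ref{sec:tp} we prove the main results, Theorems \ref{main} and \ref{DE}, which are Theorems 4.1 and 4.4 of \cite{DFR}. The proof of Theorem \ref{main} depends only on Sections \ref{sec:matrices} and \ref{sec:properties}. The classes of the other orbits listed in \cite{DFR} are not needed for either theorem, and we do not recompute them. Related work and the sources of the ideas are discussed in Section \ref{sec:earlier}.

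All varieties are complex, and $\sigma_i$ stands for the $i$th elementary symmetric polynomial.

\section{Nets of conics and their equivariant classes}\label{sec:nets}

\subsection{Nets as matrices}\label{sec:matrices}

Let $U=\CC^3$, with coordinates $x,y,z$, and let $M_p=\Hom(S^2U,\CC^p)$. An element of $M_p$ is a $p$-tuple of quadratic forms, which we write as the rows of a $p\times6$ matrix. Let $T$ be the diagonal torus of $\GL(U)\times\GL_p$, with Chern roots $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\dots,\beta_p$. We label the columns $x^2,y^2,z^2,xy,xz,yz$ by the elements of
\[ W=\{2\alpha_1,\ 2\alpha_2,\ 2\alpha_3,\ \alpha_1+\alpha_2,\ \alpha_1+\alpha_3,\ \alpha_2+\alpha_3\}, \]
so that $T$ acts on the entry in row $j$ and column $w$ with weight $\beta_j-w$.

A \emph{net of conics} is an element $f\in M_3$. It is a \emph{$\Sigma^0$ net} if its row space $N_f\subset S^2U^*$ has dimension three. We write $[f]$ for the equivariant class of the closure of the $\GL(U)\times\GL_3$-orbit of $f$. It is a polynomial in $u_i=\sigma_i(\alpha_1,\alpha_2,\alpha_3)$ and $v_i=\sigma_i(\beta_1,\beta_2,\beta_3)$.

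\subsection{Equivariant classes}\label{sec:properties}

Let a torus act diagonally on $\CC^m$ with weights $w_1,\dots,w_m$. The class $[Z]$ of an irreducible closed invariant subvariety is a homogeneous polynomial in the Chern roots, whose degree is the codimension of $Z$. We use the following textbook properties, see \cite{AF} and \cite[Section 8.5]{MS}.

\begin{enumerate}[(a)]
\item The coordinate subspace $\CC^B$, where $B\subset\{1,\dots,m\}$, has class $\prod_{i\notin B}w_i$. Classes are multiplicative: $[Z\times Z']=[Z][Z']$.
\item $[Z]$ is an integer combination of classes $[\CC^B]$, where $|B|=\dim Z$ and the coordinates in $B$ are algebraically independent on $Z$.
\item If a subtorus $S$ fixes a point $q$, then the specialization $[Z]_S$ of $[Z]$ to $S$ can be computed by restricting to $q$. Hence it depends only on the intersection of $Z$ with an $S$-invariant open neighborhood of $q$, up to equivariant automorphisms of that neighborhood fixing $q$. It is zero if $q\notin Z$, and it is the product of the normal weights if $q$ is a smooth point of $Z$.
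\end{enumerate}

Property (b) is Gr\"obner degeneration. The $\CC^B$ are the top-dimensional components of the zero set of an initial ideal of $Z$. The coordinates in $B$ satisfy no relation on $Z$, because the leading monomial of such a relation would not vanish on $\CC^B$.

\subsection{The classes of $D$ and $E$}

Table \ref{tab} lists the five nets that we need, named as in \cite{Wall}. Each is fixed by the subtorus of $T$ given in its row. All five subtori satisfy $u_1=0$.

\begin{table}[ht]
\caption{Five nets and their symmetries}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
 & net & $(\alpha_1,\alpha_2,\alpha_3)$ & $(\beta_1,\beta_2,\beta_3)$\\
\hline
$C$   & $x^2,\ y^2+2xz,\ yz$  & $(t,0,-t)$   & $(2t,0,-t)$\\
$D$   & $x^2,\ y^2,\ z^2+2xy$ & $(t,-t,0)$   & $(2t,-2t,0)$\\
$E$   & $x^2,\ y^2,\ z^2$     & $(-s-t,s,t)$ & $(-2s-2t,2s,2t)$\\
$E^*$ & $yz,\ xz,\ xy$        & $(-s-t,s,t)$ & $(s+t,-s,-t)$\\
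$G^*$ & $xy,\ xz,\ z^2$       & $(-s-t,s,t)$ & $(-t,-s,2t)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{classes} We have
\begin{align*}
[D]&=3v_1^2+3v_2-16u_1v_1+17u_1^2-3u_2,\\
[E]&=v_1^3+3v_3-u_1(6v_1^2+2v_2)+(13u_1^2+u_2)v_1-8u_1^3-3u_1u_2+3u_3.
\end{align*}
\end{theorem}

\begin{proof}
By (b) both classes are polynomials in the weights $\beta_j-w$, so they are unchanged by the shift $\alpha_i\mapsto\alpha_i-\tau$, $\beta_j\mapsto\beta_j-2\tau$. For $\tau=u_1/3$ this shift is
\begin{gather*}
u_1\mapsto0,\qquad u_2\mapsto u_2-3\tau^2,\qquad u_3\mapsto u_3-\tau u_2+2\tau^3,\qquad v_1\mapsto v_1-6\tau,\\
v_2\mapsto v_2-4\tau v_1+12\tau^2,\qquad v_3\mapsto v_3-2\tau v_2+4\tau^2v_1-8\tau^3 .
\end{gather*}
The theorem follows by making this substitution in the congruences
\begin{equation}\label{eq:mod}
[D]\equiv3(v_1^2+v_2-u_2),\qquad [E]\equiv v_1^3+v_1u_2+3v_3+3u_3 \pmod{u_1},
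\end{equation}
which we now derive from (c).

\smallskip
\emph{Normal weights.} Let $f=(x^2,y^2,z^2+2\epsilon xy)$, where $\epsilon=1$ for $D$ and $\epsilon=0$ for $E$. The tangent space to the orbit is spanned by $N_f^{\oplus3}$ and the products of linear forms with
\begin{equation}\label{eq:partials}
\partial_xf=2(x,0,\epsilon y),\qquad \partial_yf=2(0,y,\epsilon x),\qquad \partial_zf=2(0,0,z).
\end{equation}
The monomials $xy,xz,yz$ form a basis of $S^2U^*/N_f$. So for $E$ the normal space has basis $(yz,0,0)$, $(0,xz,0)$, $(0,0,xy)$, with weights $3\alpha_1,3\alpha_2,3\alpha_3$. For $D$ we have $z\partial_zf\equiv(0,0,-4xy)$, and only the first two vectors remain, with weights $3t,-3t$. Thus $[D]$ has degree 2 and restricts to $-9t^2$ at $D$, while $[E]$ has degree 3 and restricts to $27u_3$ at $E$.

\smallskip
\emph{The class of $D$.} The Jacobian matrix of $D$ has rank one at $(0:0:1)$. Having Jacobian rank at most one at some point of the projective plane is a closed invariant condition on nets. It fails for $E^*$, whose Jacobian has the $2\times2$ minors $-x^2,-y^2,-z^2$, and for $C$, whose Jacobian has the minors $4x^2$, $2z^2$, $2y^2-2xz$. So $[D]$ restricts to zero at $E^*$ and at $C$. Write $[D]\equiv k_1v_1^2+k_2v_2+k_3u_2$. The rows $E^*$, $C$, $D$ of the table give
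\[ k_2+k_3=0,\qquad k_1-2k_2-k_3=0,\qquad -4k_2-k_3=-9, \]
whence $(k_1,k_2,k_3)=(3,3,-3)$.

\smallskip
\emph{The class of $E$.} The Hessian matrices of the three forms of a net in the orbit of $E$ can be written as $Q_i=g^{\top}\Lambda_ig$ with $\Lambda_i$ diagonal. Therefore, with $\adj$ denoting the adjugate,
\[ Q_2\adj(Q_1)Q_3=\det(g)^2\,g^{\top}\Lambda_2\adj(\Lambda_1)\Lambda_3\,g \]
is symmetric, and the left side stays symmetric on the orbit closure. For $G^*$ it equals $(e_{13}+e_{31})(-e_{33})(2e_{33})=-2e_{13}$, where the $e_{ij}$ are the matrix units. So $[E]$ restricts to zero at $G^*$. Write
\[ [E]\equiv l_1v_1^3+l_2v_1v_2+l_3v_1u_2+l_4v_3+l_5u_3 .\]
The row $G^*$ of the table gives
\[ l_1(t-s)^3+l_2(s^2t+st^2-2t^3)+l_3(s^3-t^3)+2l_4st^2-l_5(s^2t+st^2)=0. \]
The coefficients of $s^3,t^3,s^2t,st^2$ yield in turn $l_3=l_1$, $l_2=0$, $l_5=3l_1$, $l_4=3l_1$. At $E$ we have $v_1=0$ and $v_3=8u_3$, so $27l_1u_3=27u_3$ and $l_1=1$. This proves \eqref{eq:mod}.
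\end{proof}

\section{Thom polynomials of the singularities attached to nets}\label{sec:tp}

We recall the definition from \cite[Section 2]{FR12}. Let $R$ be the ring of holomorphic function germs at $0\in U$, and $\m$ its maximal ideal. For a germ $g:(U,0)\to(\CC^p,0)$ let $I_g\subset R$ be the ideal generated by its components, and assume that $I_g$ has finite codimension. The \emph{contact class} of $g$ consists of the germs whose ideal is the image of $I_g$ under a change of coordinates. We view it in the space of $r$-jets for a large $r$,
\[ \Hom(U,\CC^p)\times M_p\times J, \]
where $J$ collects the terms of degrees $3,\dots,r$. The \emph{Thom polynomial} $\Tp_g$ is the equivariant class of its closure.

\begin{theorem}\label{main}
Let $f=(f_1,f_2,f_3)$ be a $\Sigma^0$ net, and let $\sigma_f:(\CC^3,0)\to(\CC^p,0)$ be a germ with ideal $(f_1,f_2,f_3)+\m^3$. Then
\[ \Tp_{\sigma_f}=\prod_{i=1}^3\prod_{j=1}^p(\beta_j-\alpha_i)\cdot\sum_{H\subset W,\ |H|=3}\frac{D_H\cdot[f]|_H}{e_H}, \]
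where $[f]|_H$ is obtained from $[f]$ by setting $v_i=\sigma_i(H)$, and
\[ D_H=\prod_{w\in W\setminus H}\ \prod_{j=1}^p(\beta_j-w),\qquad e_H=\prod_{w\in W\setminus H}\ \prod_{h\in H}(h-w). \]
\end{theorem}

\begin{proof}
The quadratic parts of the components of $\sigma_f$ span $N_f$, so $p\ge3$. Let $O_p\subset M_p$ be the set of matrices whose row space is a $\GL(U)$-translate of $N_f$. It is a single orbit of $\GL(U)\times\GL_p$. Let $X_p$ be its closure, so that $[X_3]=[f]$.

A change of coordinates acts on $\m^2/\m^3$ through its linear part. Hence the contact class of $\sigma_f$ consists of the $p$-tuples that generate $N+\m^3$ for some translate $N$ of $N_f$. For $p$-tuples of elements of $N+\m^3$, generating this ideal is a Zariski open condition on the 3-jet, by Nakayama's lemma, and a translate of $\sigma_f$ satisfies it. So the closure of the contact class is $\{0\}\times X_p\times J$. By (a) it remains to prove
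\begin{equation}\label{eq:key}
[X_p]=\sum_{H}\frac{D_H\cdot[f]|_H}{e_H}.
\end{equation}

\smallskip
\emph{Step 1. Both sides have degree at most three in each $\beta_j$.} This is clear for the right side. Let $\pi:M_p\to M_{p-1}$ delete row $j$. Being closed and $\GL_p$-invariant, $X_p$ is stable under left multiplication by all $p\times p$ matrices. So we may replace row $j$ of a matrix in $O_p$ by any vector of its three-dimensional row space without leaving $X_p$. It follows that $\dim\pi(X_p)\le\dim X_p-3$. Hence every set $B$ as in (b) contains at least three of the six entries of row $j$, and at most three factors of $[\CC^B]$ involve $\beta_j$.

\smallskip
\emph{Step 2. The two sides agree when $\beta_1,\beta_2,\beta_3$ are set equal to distinct elements $h_1,h_2,h_3$ of $W$.} Let $H=\{h_1,h_2,h_3\}$. Put the columns $h_1,h_2,h_3$ first, and split matrices into blocks after the third row and the third column. The subtorus $S$ defined by $\beta_i=h_i$ for $i\le3$ fixes the matrix $q=\left(\begin{smallmatrix}\mathrm{Id}&0\\0&0\end{smallmatrix}\right)$. On the neighborhood $\Omega=\{\det P_{11}\ne0\}$ of $q$, the map
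\[ \begin{pmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{pmatrix}\longmapsto
   \begin{pmatrix}P_{11}&P_{12}\\P_{21}&P_{22}-P_{21}P_{11}^{-1}P_{12}\end{pmatrix} \]
is a $T$-equivariant automorphism fixing $q$. A matrix in $\Omega$ lies in $O_p$ exactly when $(P_{11}\ P_{12})\in O_3$ and $P_{22}=P_{21}P_{11}^{-1}P_{12}$. Taking closures in $\Omega$, we see that the automorphism carries $X_p\cap\Omega$ onto $(X_3\times L)\cap\Omega$, where $L\subset M_{p-3}$ is the coordinate subspace $P_{22}=0$. By (c) and (a),
\[ [X_p]_S=[f]|_H\cdot\prod_{w\in W\setminus H}\ \prod_{j=4}^p(\beta_j-w). \]
This is also the value on $S$ of the term of \eqref{eq:key} indexed by $H$. Every other term vanishes on $S$, since a triple $H'\ne H$ misses some $h_i$, and then $\beta_i-h_i$ divides $D_{H'}$.

\smallskip
\emph{Step 3. Interpolation.} Let $F(\beta_1,\beta_2,\beta_3)$ be the difference of the two sides, as a polynomial over the field of rational functions in the other variables. It is at most cubic in each of its three variables. For $h_1\ne h_2$ in $W$ the polynomial $F(h_1,h_2,\beta_3)$ has four roots, so it is zero. Then $F(h_1,\beta_2,\beta_3)$ has five roots in $\beta_2$, so it is zero. Finally $F$ has six roots in $\beta_1$, so $F=0$.
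\end{proof}

\begin{remark}
Steps 1--3 use only $p\ge3$, and not the existence of $\sigma_f$. In particular, for $p=3$ the sum in Theorem \ref{main} is just $[f]$.
\end{remark}

\subsection{The equidimensional singularities $KD$ and $KE$}

For $n\ge3$, the singularities $KD$ and $KE$ of \cite{dPW} are the contact classes of the germs $D\times\mathrm{id}$ and $E\times\mathrm{id}$ from $(\CC^n,0)$ to $(\CC^n,0)$. Define the quotient variables $c_i$ and the Schur polynomials $\Delta_\nu$ by
\[ 1+c_1+c_2+\dots=\frac{\prod_{j=1}^n(1+\beta_j)}{\prod_{i=1}^n(1+\alpha_i)},\qquad \Delta_\nu=\det(c_{\nu_i+j-i}). \]
By the classical Thom--Damon--Ronga theorem (see \cite[Sections 3 and 7]{FR12}), the Thom polynomial of an equidimensional contact singularity is given by a homogeneous polynomial $\tp$ in the $c_i$ that does not depend on $n$.

To pass from Chern roots to this notation we use two standard facts on Schur polynomials \cite[Section 6]{BR}. Let $n=3$. First, the $\Delta_\nu$ with $\nu_4\le3$ are linearly independent. This includes all $\nu$ with $|\nu|<16$. Second, put $a_\mu=s_\mu(-\alpha_1,-\alpha_2,-\alpha_3)$ and $b_\lambda=s_\lambda(\beta_1,\beta_2,\beta_3)$, where $s$ is the ordinary Schur function and $\mu,\lambda$ have at most three parts. Then, with $\lambda'$ the conjugate partition,
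\begin{equation}\label{eq:fact}
a_\mu b_\lambda\prod_{i,j=1}^3(\beta_j-\alpha_i)=\Delta_{(3+\mu_1,\,3+\mu_2,\,3+\mu_3,\,\lambda'_1,\,\lambda'_2,\dots)}.
\end{equation}

\begin{theorem}\label{DE} We have
\begin{align*}
\tp_{KD}={}&3\Delta_{(33311)}+6\Delta_{(3332)}+16\Delta_{(4331)}+17\Delta_{(533)}+14\Delta_{(443)},\\
\tp_{KE}={}&\Delta_{(333111)}+2\Delta_{(33321)}+4\Delta_{(3333)}+6\Delta_{(43311)}+8\Delta_{(4332)}\\
&+13\Delta_{(5331)}+14\Delta_{(4431)}+8\Delta_{(633)}+19\Delta_{(543)}+8\Delta_{(444)}.
\end{align*}
\end{theorem}

\begin{proof}
Let $n=3$ and $f=(x^2,y^2,z^2+2\epsilon xy)$ with $\epsilon\in\{0,1\}$. We first check that every germ $g$ with 2-jet $f$ is contact equivalent to $f$. The ideal $\m I_f$ contains $z^3+2\epsilon xyz$ and all cubic monomials other than $z^3$ and $xyz$. Hence it contains $\m^4$, and $\m^3=\CC\,xyz+\m I_f$. So for some constants $t_i$ we have, componentwise,
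\[ g\equiv f+2xyz\,(t_1,t_2,t_3)\pmod{\m I_f}. \]
By \eqref{eq:partials}, after the substitution $(x,y,z)\mapsto(x-t_1yz,\ y-t_2xz,\ z-t_3xy)$ we get $g\equiv f$ modulo $\m I_f$. Then $I_g=I_f$ by Nakayama's lemma.

Conversely, a germ contact equivalent to $f$ has zero linear part, and its quadratic parts span a translate of $N_f$. The contact class of $f$ is therefore $\{0\}\times O_3\times J$, and by (a)
\[ \Tp_f=[f]\prod_{i,j=1}^3(\beta_j-\alpha_i). \]
Since $u_i=(-1)^ia_{(1^i)}$ and $v_i=b_{(1^i)}$, Pieri's rule turns Theorem \ref{classes} into
\begin{align*}
[D]={}&3b_2+6b_{11}+16a_1b_1+17a_2+14a_{11},\\
[E]={}&b_3+2b_{21}+4b_{111}+a_1(6b_2+8b_{11})\\
&+(13a_2+14a_{11})b_1+8a_3+19a_{21}+8a_{111}.
\end{align*}
Now \eqref{eq:fact} gives the stated expansions for $n=3$, term by term. Their degrees, 11 and 12, are less than 16, so the case $n=3$ determines $\tp$.
\end{proof}

\subsection{Relation with earlier methods}\label{sec:earlier}

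Besides the localization theorem of \cite{FR12}, the Thom polynomials above can be reached by Kazarian's method \cite{Kaz}, which was used in \cite{DFR} as a check. It too pushes a class forward from a partial resolution, and it takes the equivariant class of a net as an input. In the proof of Theorem \ref{main} given here there is no resolution and no push-forward, and the fractions $D_H/e_H$ play the role of Lagrange basis polynomials.

The individual steps have precedents. The bound of Step 1 is a case of a theorem of Feh\'er and Rim\'anyi \cite[Theorem 2.1]{FR07}, see also \cite[Section 7]{FNR}; we have derived it directly from (b). The closest earlier argument known to us is that of Berget and Fink \cite[Section 3]{BF}. For matrices of full row rank they deduce the bound from \cite{FR07} by the same count of fiber dimensions, and combine it with Schubert classes to recover the class of a variety of matrices from a class on the Grassmannian. In \cite{FR12} the coefficients of the localization formula are recovered, as a consequence of that formula, from values of Thom polynomials at monomial ideals. Steps 2 and 3 reverse this implication. Step 3 is the uniqueness part of the symmetric Lagrange interpolation of Chen and Louck \cite[Theorem 2.1]{CL}.

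The proof of Theorem \ref{classes} uses Rim\'anyi's restriction equations \cite{Rim}, as does \cite{DFR}. It is short because we work modulo $u_1$ and choose the test nets by two explicit closed conditions, so that no list of orbits is required. The second of these conditions is Strassen's commutation equation \cite{Str}.

\begin{thebibliography}{DFR13}

\bibitem[AF23]{AF} D. Anderson and W. Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge University Press, 2023.

\bibitem[BS12]{BS} G. B\'erczi and A. Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. 175 (2012), 567--629.

\bibitem[BR87]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[BF17]{BF} A. Berget and A. Fink, \emph{Equivariant Chow classes of matrix orbit closures}, Transform. Groups 22 (2017); arXiv:1507.05054.

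\bibitem[CL96]{CL} W. Y. C. Chen and J. D. Louck, \emph{Interpolation for symmetric functions}, Adv. Math. 117 (1996), 147--156.

\bibitem[DFR13]{DFR} M. Domokos, L. M. Feh\'er and R. Rim\'anyi, \emph{Equivariant and invariant theory of nets of conics with an application to Thom polynomials}, J. Singul. 7 (2013), 1--20; arXiv:1110.5061.

\bibitem[dPW95]{dPW} A. du Plessis and C. T. C. Wall, \emph{The geometry of topological stability}, Oxford University Press, 1995.

\bibitem[FNR12]{FNR} L. M. Feh\'er, A. N\'emethi and R. Rim\'anyi, \emph{Equivariant classes of matrix matroid varieties}, Comment. Math. Helv. 87 (2012), 861--889.

\bibitem[FR07]{FR07} L. M. Feh\'er and R. Rim\'anyi, \emph{On the structure of Thom polynomials of singularities}, Bull. Lond. Math. Soc. 39 (2007), 541--549.

\bibitem[FR12]{FR12} L. M. Feh\'er and R. Rim\'anyi, \emph{Thom series of contact singularities}, Ann. of Math. 176 (2012), 1381--1426; arXiv:0809.2925.

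\bibitem[Kaz17]{Kaz} M. Kazarian, \emph{Non-associative Hilbert scheme and Thom polynomials}, arXiv:1712.09270.

\bibitem[MS05]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[Rim01]{Rim} R. Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001), 499--521.

\bibitem[Str83]{Str} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983), 645--685.

\bibitem[Wal77]{Wall} C. T. C. Wall, \emph{Nets of conics}, Math. Proc. Cambridge Philos. Soc. 81 (1977), 351--364.

\end{thebibliography}

\end{document}
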